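\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Polynomiality thresholds for tropical Welschinger invariants\\
and refined Severi degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjectures of G\"ottsche and Shende on the range in which
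the tropical Welschinger invariants and the refined Severi degrees of the
plane and of Hirzebruch surfaces are given by node polynomials. For plane
curves of degree $d$ with $\delta$ nodes, this range is $\delta\le3d-3$ for
the Welschinger invariants and $\delta\le2d-2$ for the refined Severi
degrees. We also compute the first deviation from polynomiality. It shows
that the two bounds are sharp for all $d\ge3$ and all $d\ge2$, respectively.

\medskip\noindent{\bf MSC2020}: Primary 14N10. Secondary 14T90, 14P05, 05A15.

\medskip\noindent{\bf Keywords}: Welschinger invariants, Severi degrees,
node polynomials, G\"ottsche threshold, floor diagrams.
\end{abstract}

\section{Introduction}\label{intro}

The tropical Welschinger invariant $W^{d,\delta}$ is a signed count of the
real $\delta$-nodal plane curves of degree $d$ through $d(d+3)/2-\delta$
real points situated near the tropical limit \cite{Mi,IKS}. It is the value
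at $y=-1$ of a Laurent polynomial $N^{d,\delta}(y)$, the refined Severi
degree \cite{GS,BG}, whose value at $y=1$ is the number of complex curves.

For fixed $\delta$ and large $d$, all these quantities are polynomial in
$d$. For complex curves this is a theorem of Fomin and Mikhalkin \cite{FM},
whose bound $d\ge2\delta$ was improved to $d\ge\delta$ by Block \cite{Bl}.
Kleiman and Shende \cite{KS} then obtained, by algebro-geometric methods,
the range $\delta\le2d-2$ predicted by G\"ottsche \cite{Go}. For the refined
Severi degrees and the Welschinger invariants, Block and G\"ottsche
\cite{BG} proved polynomiality in the range $\delta\le d$. We denote the
resulting {\it node polynomials} by $N_\delta(d;y)$ and
$W_\delta(d)=N_\delta(d;-1)$. G\"ottsche and Shende \cite{GS} (see also
\cite[Section 2]{BG}) conjectured that
\begin{equation}\label{conj}
\begin{aligned}
N^{d,\delta}(y)&=N_\delta(d;y)&&\text{for }\ \delta\le2d-2,\\
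W^{d,\delta}&=W_\delta(d)&&\text{for }\ \delta\le3d-3,
\end{aligned}
\end{equation}
and proposed similar ranges for Hirzebruch surfaces. Thus, the real count
should remain polynomial well after the complex one has ceased to be so.
These statements were checked by computer for small $\delta$
\cite{GS,BG,GK}. To our knowledge, the best range in the literature that is
valid for all $\delta$ is $\delta\le d$ in both cases.

We prove (\ref{conj}) together with its counterparts for Hirzebruch surfaces
(Theorems \ref{tplane} and \ref{truled}, section \ref{appl}). In the plane
we also find the first deviation:
$$W_{3d-2}(d)-W^{d,3d-2}=3\cdot4^{d-3}\binom{\binom{d-1}{2}+1}{2},\qquad d\ge3,$$
$$N_{2d-1}(d;y)-N^{d,2d-1}(y)=-2h^2(1+2h)^{d-2}\binom{\binom{d}{2}+1}{2},\qquad d\ge2,$$
where $h=y+2+y^{-1}$. Hence neither bound in (\ref{conj}) can be improved.
The paper \cite{GS} also predicts an expression of the node polynomials
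through relative Hilbert schemes. That is a separate question, which we do
not address.

The proof starts from floor diagrams \cite{BM,FM,BG}. As in the
Caporaso--Harris formula \cite{CH}, its real version \cite{IKS}, and their
Fock space forms \cite{CP,BG2}, we remove the floors one at a time. If the
number of marked points between two floors is allowed to be negative, this
recursion becomes a contraction, and its limit produces polynomials (section
\ref{rec}). The main work is to estimate the terms added in this way
(section \ref{corr}). A symmetry between adjacent floors reduces each of
them to a single residue, which involves two floors for generic $y$ and
three floors for $y=-1$. This accounts for the slopes $2$ and $3$ in
(\ref{conj}). The argument does not use \cite{KS}, and for $y=1$ it gives a
combinatorial proof of the G\"ottsche threshold in the plane.

\section{Refined Severi degrees and Welschinger invariants}\label{defs}

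Given integers $c,e,d\ge0$, put $c_k=c+ek$ and consider the trapezoid
$\{0\le j\le d,\ 0\le i\le c+ej\}$. It corresponds to plane curves of degree
$d$ if $(c,e)=(0,1)$, to curves of bidegree $(c,d)$ in $\PP^1\times\PP^1$ if
$e=0$, and in general to the class $cF+dH$ on the Hirzebruch surface
$\Sigma_e$, where $F$ is a fiber and $H$ is a section with $H^2=e$. Let
$N^\delta(c,e,d)\in\Z[y^{\pm1}]$ be its refined Severi degree; reducible
curves are included in the count. Put
$$[w]=\frac{y^{w/2}-y^{-w/2}}{y^{1/2}-y^{-1/2}}\ .$$

A {\it marked floor diagram} has {\it floors} $1,\dots,d$ and {\it gaps}
$0,\dots,d$, the gap $k$ lying between the positions $k$ and $k+1$. An {\it
elevator} is a triple $(i,j,w)$ with $0\le i<j\le d+1$ and weight $w\ge1$,
where $w=1$ if $i=0$ or $j=d+1$. It crosses the gaps $i,\dots,j-1$. A
diagram assigns to each gap a finite sequence of elevators crossing it (the
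elevators {\it marked} in this gap), in such a way that, for every $k$, the
weights of all the elevators of the diagram which cross the gap $k$ add up
to $c_k$. The {\it cogenus} of the diagram is $\sum c_k$ minus the number of
its elevators, and its {\it multiplicity} is the product of $[w]^2$ over its
elevators. The only fact about curve counts that we need is the following
one (\cite[Section 5]{BG}; see \cite{BM,FM} for $y=\pm1$): {\it
$N^\delta(c,e,d)$ is the sum of the multiplicities of the marked floor
diagrams of cogenus $\delta$.}

We treat two cases simultaneously:
\begin{itemize}
\item the {\it refined case}: $\Lambda=\Q[y^{\pm1}]$ and $\nu=2$;
\item the {\it Welschinger case}: $\Lambda=\Q$, $y=-1$, and $\nu=3$.
\end{itemize}
In the second case, $[w]^2$ equals $1$ for odd $w$ and $0$ for even $w$. In
both cases, $\nu$ is the least element of ${\mathcal H}=\{w\ge2:[w]\ne0\}$.
Put
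$$h=[\nu]^2,\qquad\rho=1+\nu h,\qquad
Z_d=\sum_\delta N^\delta(c,e,d)u^\delta\in1+u\Lambda[u],$$
$$K(x)=\sum_{w\ge1}[w]^2x^w=\frac{x(1+x)}{(1-x)(1-yx)(1-y^{-1}x)}\ .$$
The rational function $K$ satisfies $K(1/x)=-K(x)$. In the Welschinger case,
$K(x)=x/(1-x^2)$ is also odd.

Introduce variables $x_0,\dots,x_d$, and let $E_k$ be the sum of
$[w]^2(x_i\cdots x_{j-1})^w$ over all elevators $(i,j,w)$ crossing the gap
$k$. Grouping the diagrams according to the numbers $n_k$ of elevators
marked in the gaps, we obtain
\begin{equation}\label{eZ}
Z_d=\sum_{n_0,\dots,n_d\ge0}u^{\sum(c_k-n_k)}\CT\left(x^{-\bc}E^{\bn}\right),
\end{equation}
where $x^{-\bc}=\prod x_k^{-c_k}$, $E^{\bn}=\prod E_k^{n_k}$, and $\CT$ is
the constant term with respect to the variables $x_k$.

\section{Recursive formula}\label{rec}

\subsection{States and brackets}

Let $\cP$ be the ring of power series over $\Lambda$ in $u$ and $p_w$,
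$w\in{\mathcal H}$, completed with respect to the grading $\deg u=1$,
$\deg p_w=w$. Let $\mm\subset\cP$ be the ideal of series vanishing at $p=0$.
A {\it state} is a pair $(R,G)$, where $R=(R_w)_{w\in{\mathcal H}}$ and
$R_w,G\in\cP$.

Fix a state and an integer $m\ge0$, called the {\it level}. Take variables
$x_0,\dots,x_m$, put $z_i=x_i\cdots x_m$, and substitute
$p_w=z_1^w+\dots+z_m^w$ in $R$ and $G$. Define
$$\varphi(z)=z+\sum_{w\in{\mathcal H}}[w]^2R_wz^w,$$
\begin{equation}\label{eE}
E_k=z_0+\sum_{j=k+1}^m\frac{z_0}{z_j}+
\sum_{i=1}^k\Big(\varphi(z_i)+\sum_{j=k+1}^mK(z_i/z_j)\Big),\qquad0\le k\le m.
\end{equation}
For $m=d$ and $R=0$, these are the series of section \ref{defs}.

Each $E_k/x_k$ is a power series in $u,x_0,\dots,x_m$ with constant term
$1$. Therefore $\CT(x^{-\bc}GE^{\bn})\in\Lambda[[u]]$ is defined for all
$\bn\in\Z^{m+1}$, and it vanishes unless $n_k\le c_k$ for all $k$. We
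always discard the other $\bn$. The {\it order} of the monomial
$(E/u)^{\bn}$ is $\sum(c_k-n_k)$. For an arbitrary formal sum
$X=\sum X_{\bn}(E/u)^{\bn}$ with $X_{\bn}\in\Q$, put
$$\langle X\rangle=\langle X\rangle_{m,R,G}=
\sum_{\bn}X_{\bn}\,u^{\sum(c_k-n_k)}\CT\left(x^{-\bc}GE^{\bn}\right).$$
This series converges in $\Lambda[[u]]$, since there are finitely many
monomials of each order. We shall use the formal sums
$$P_k=\sum_{n\ge0}(E_k/u)^n,\qquad M_k=\sum_{n<0}(E_k/u)^n,\qquad D_k=P_k+M_k.$$
The last one is a formal delta function: $(E_k-u)D_k=0$.

Formula (\ref{eZ}) reads $Z_d=\langle P_0\cdots P_d\rangle_{d,0,1}$. We
compare $Z_d$ with
$$Y_d=\langle D_0\cdots D_d\rangle_{d,0,1}.$$

\begin{lemma}\label{lends}
Let $m=d\ge1$ and $(R,G)=(0,1)$. Then
$Z_d=\langle P_0\cdots P_{d-1}D_d\rangle$. If $e=0$ and $d\ge2$, then also
$Z_d=\langle D_0P_1\cdots P_{d-1}D_d\rangle$. If $e=0$ and $d=1$, then
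$Y_1-Z_1=\langle M_0M_1\rangle$.
\end{lemma}

{\bf Proof}. We have $x^{-\bc}=z_0^{-c}(z_1\cdots z_d)^{-e}$. The series
$E_0,\dots,E_{d-1}$ contain only non-positive powers of $z_d$, and the
expansion of $E_d^n=(z_0+\dots+z_d)^n$ with $n<0$ contains only negative
ones. Hence $\langle P_0\cdots P_{d-1}M_d\rangle=0$.

Let $e=0$. The expansion of $E_0^n$ with $n<0$ contains only positive powers
of $z_1$. The series $E_1,\dots,E_d$ contain only non-negative ones, and so
does $E_d^{-1}$ if $d\ge2$. Thus
$\langle M_0P_1\cdots P_{d-1}D_d\rangle=0$ for $d\ge2$, and
$\langle M_0P_1\rangle=0$ for $d=1$. \proofend

\subsection{Removing a floor}

Given a state $(R,G)$, define the following elements of $\cP[[\zeta]]$:
$$\pi_w=\zeta^w\big(1+(1+\zeta)^{-w}p_w\big),\qquad
\widehat R_w=(1+\zeta)^{-w}\big(1+\zeta^wR_w(u,\pi)\big),$$
$$\Psi=\zeta+\frac{\zeta}{1+\zeta}\Big(u-\sum_{w\in{\mathcal H}}[w]^2\widehat R_wp_w\Big)
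+\sum_{w\in{\mathcal H}}[w]^2R_w(u,\pi)\pi_w.$$
The series $\Psi/\zeta$ has constant term $1$. So the equation $\Psi=u$ has
a unique root $\zeta_*\in u\cP$, and $\zeta_*/u$ has constant term $1$. Put
\begin{equation}\label{estep}
R'_w=\widehat R_w(\zeta_*),\qquad G'=J\cdot G(u,\pi(\zeta_*)),\qquad
J=\Big(\frac{u}{\zeta_*}\Big)^{c_m+1}\frac{(1+\zeta_*)^{c_{m-1}}}{\partial_\zeta\Psi(\zeta_*)}\ .
\end{equation}
We call the passage from $(R,G)$ to $(R',G')$ the {\it step at level $m$}.

\begin{proposition}\label{pstep}
If $m\ge1$ and $X$ involves only $E_0,\dots,E_{m-2}$, then
$$\langle XD_{m-1}D_m\rangle_{m,R,G}=\langle XD_{m-1}\rangle_{m-1,R',G'}.$$
\end{proposition}

{\bf Proof}. Write $\zeta=x_m$ and take
$x_0,\dots,x_{m-2},(1+\zeta)x_{m-1}$ as the variables of level $m-1$. This
change preserves constant terms, and the monomials $x^{-\bc}$ of the two
levels differ by the factor $\zeta^{-c_m}(1+\zeta)^{c_{m-1}}$. The new
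variables $z_i$, $i<m$, are the old ones multiplied by $(1+\zeta)/\zeta$. If
$p_w$ are the new power sums, the old ones are $\pi_w$. By (\ref{eE}), the
series $E_0,\dots,E_{m-1}$ become the series of level $m-1$ formed with
$\widehat R$ in place of $R$, while
$$E_m=\Psi+\frac{\zeta}{1+\zeta}(E_{m-1}-u).$$
Since $D_{m-1}$ annihilates the multiples of $E_{m-1}-u$, we may replace
$E_m$ by $\Psi$ in $D_m$. It remains to apply the Lagrange inversion formula
in the form
$$\sum_{n\in\Z}\CT_\zeta\big(F(\zeta)(\Psi/u)^n\big)=
\frac{uF(\zeta_*)}{\zeta_*\,\partial_\zeta\Psi(\zeta_*)}\ ,$$
which holds for any Laurent series $F$ and follows by taking $\Psi$ as a new
variable in the residue. \proofend

\subsection{Contraction}\label{contr}

Consider two states $(R,G)$ and $(\wt R,\wt G)$ such that $G$ and $\wt G$
have constant term $1$, and put $\mu=\wt G(u,0)/G(u,0)$. For an integer
$s\ge0$, we say that these states are {\it $s$-close} if
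$$\wt R\equiv R\mod u^s\qquad\text{and}\qquad
\wt G=\mu\,(G+u^{s-1}V),\quad V\in\mm.$$
In this situation, denote by $r$ the constant term of
$(\wt R_\nu-R_\nu)/u^s$, and by $v$ the coefficient of the monomial $p_\nu$
in $V$. Any two such states are $0$-close, with $v=0$.

\begin{lemma}\label{lcontr}
The step at level $m$ takes $s$-close states to $(s+\nu)$-close states. The
new values of $\mu,r,v$ satisfy
$$\mu'\equiv\mu\mod u^{s+\nu-1},\qquad r'=\rho r,\qquad
v'=\rho\big(v+(c_m+1-\nu)hr\big).$$
\end{lemma}

{\bf Proof}. Put $Q=1-\sum_{w\in{\mathcal H}}[w]^2p_w$ and
$g=(1+p_\nu)Q^{-\nu}$. The series $g$ has constant term $1$, and its
coefficient of $p_\nu$ is $\rho$. Modulo $u$ we have
$$\partial_\zeta\Psi(\zeta_*)\equiv Q,\qquad\zeta_*/u\equiv Q^{-1},\qquad
\pi_\nu(\zeta_*)/u^\nu\equiv g,$$
and $\pi_w(\zeta_*)$ is divisible by $u^w$. Furthermore,
$$\wt\Psi-\Psi=u^s\zeta^\nu\big(hr(1+p_\nu)+O(u,\zeta)\big).$$
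It follows that $\wt\zeta_*-\zeta_*\equiv-hrgQ^{-1}u^{s+\nu}$ modulo
$u^{s+\nu+1}$. By (\ref{estep}), we get $\wt R'\equiv R'$ modulo
$u^{s+\nu}$, with $r'=\nu hr+r$, and
$$\wt J/J\equiv1+(c_m+1-\nu)hrg\,u^{s+\nu-1}\mod u^{s+\nu}.$$
The two values of $G(u,\pi)$ are congruent modulo $u^{s+\nu}$, and
$V(u,\pi(\wt\zeta_*))\equiv vgu^\nu$ modulo $u^{\nu+1}$. Hence
$$\wt G'/(\mu G')\equiv1+\big(v+(c_m+1-\nu)hr\big)g\,u^{s+\nu-1}\mod u^{s+\nu},$$
which gives the remaining claims. \proofend

Fix $d$. Let $(R^{(i)},G^{(i)})$ and $(\wt R^{(i)},\wt G^{(i)})$ be the
states of level $d-i$ obtained by successive steps from the state $(0,1)$ of
level $d$ and of level $d+1$, respectively. Formulas (\ref{estep}) and Lemma
\ref{lcontr} make sense for all integers $m$, so these states are defined
for all $i\ge0$. They are $\nu i$-close. Denote their parameters by
$\mu_i,V_i,r_i,v_i$. Since $r_0=1$ and $v_0=0$, we have
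\begin{equation}\label{erv}
r_i=\rho^i,\qquad v_i=h\rho^i\sum_{m=d-i+1}^d(c_m+1-\nu).
\end{equation}
The sequence $\mu_i$ has a limit $\mu(d)\in1+u\Lambda[[u]]$, and
\begin{equation}\label{emu}
\mu_i\equiv\mu(d)\mod u^{\nu i+\nu-1}.
\end{equation}
The numbers $c_m$ enter (\ref{estep}) only as exponents in $J$.
Consequently, $\log\mu(d)$ is an affine function of $(c+ed,e)$ with
universal coefficients in $u\Lambda[[u]]$.

At level $0$ we have $\langle D_0\rangle=G(u,0)$. So Proposition \ref{pstep}
gives $Y_d=G^{(d)}(u,0)$ and $Y_{d+1}=\mu_dY_d$. In particular, $\log Y_d$
is an affine function of $(c,e)$ for each $d$, and
\begin{equation}\label{eY}
Y_{d+1}\equiv\mu(d)Y_d\mod u^{\nu d+\nu-1}.
\end{equation}

\section{Correction terms}\label{corr}

\subsection{The estimates}

In this section, either $(c,e)=(0,1)$ (the {\it plane}) or $e=0$ (the {\it
quadric}). Put $T_0=P_0$ for the plane and $T_0=D_0$ for the quadric. For
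$k\ge1$, define
$$B_k(R,G)=\langle T_0P_1\cdots P_{k-1}M_kD_{k+1}\rangle_{k+1,R,G}.$$
For the plane, put in addition
$B_0(R,G)=\langle M_0D_1\rangle_{1,R,G}$. These expressions are linear in
$G$.

In Lemma \ref{lends}, replace the factors $P_k$ by $D_k-M_k$ one after
another, starting from the last one. By Proposition \ref{pstep}, we obtain
\begin{equation}\label{edec}
Z_d=Y_d-\sum_{k<d}B_k\big(R^{(d-k-1)},G^{(d-k-1)}\big).
\end{equation}
Here $d\ge1$ and $k\ge0$ for the plane, while $d\ge2$ and $k\ge1$ for the
quadric.

For the rest of the section, we put $m=k+1$ and $l=m-\nu$.

\begin{proposition}\label{pmain}
For the quadric, $B_k(R,G)\equiv0\mod u^{\nu c+1}$.

For the plane, put $\gamma_k=(-1)^\nu\nu h\rho^l$ if $l\ge0$, and
$\gamma_k=0$ otherwise. Then the following holds.
\begin{enumerate}
\item[(i)] $B_k(R,G)\equiv0\mod u^{\nu k+3-\nu}$.
\item[(ii)] If $V\in\mm$ and $v$ is its coefficient of $p_\nu$, then
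$$B_k(R,V)\equiv(l+1)\gamma_kv\,u^{\nu k+2}\mod u^{\nu k+3}.$$
\item[(iii)] If $G$ has constant term $1$, $\wt R\equiv R\mod u^s$, and $r$
is the constant term of $(\wt R_\nu-R_\nu)/u^s$, then
$$B_k(\wt R,G)-B_k(R,G)\equiv\binom{l+2}{2}\gamma_khr\,u^{s+\nu k+1}
\mod u^{s+\nu k+2}.$$
\end{enumerate}
\end{proposition}

The proof is given in section \ref{sproof}.

\subsection{Adjacent floors}

Consider a {\it cluster} of two or three consecutive variables among
$z_1,\dots,z_m$. The variables $x_j$ which are ratios of two members of the
cluster are called {\it inner}, and the other $x_j$ are called {\it outer}.
A Laurent series in $u$ and the outer variables is {\it symmetric} if its
coefficients are Laurent polynomials in the inner variables and it is
invariant under the permutations of the cluster. The series $x^{-\bc}$, $G$,
$R_w$ are symmetric, and so is $E_j$ whenever $x_j$ is outer. If, moreover,
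the gap $j$ is not adjacent to the cluster, then $E_j/x_j$ becomes $1$ when
the outer variables vanish, so $E_j^{-1}$ is symmetric too.

For $z_i$ in the cluster, formula (\ref{eE}) and the identity $K(1/x)=-K(x)$
give
\begin{equation}\label{eforce}
f_i:=E_i-E_{i-1}=f_i^0+\psi(z_i),\qquad f^0_i=\sum_{j}K(z_i/z_j),
\end{equation}
where $z_j$ runs over the other members of the cluster, and
$$\psi(z)=\varphi(z)-\frac{z_0}{z}+\sum_{j\ \text{after}}K(z/z_j)-
\sum_{j\ \text{before}}K(z_j/z).$$
The last two sums are taken over the floors that come after and before the
cluster. In the Welschinger case, $\psi$ is odd.

For $1\le j<m$, introduce the formal sum
$$A_j=\sum_{i\ge0}\big(E_{j-1}^i+E_{j+1}^i\big)E_j^{-i-1}.$$
As a series in $u$ and the variables $x_i$, it equals $1/f_j-1/f_{j+1}$.

\begin{lemma}\label{lpair}
In the Welschinger case, let $X$ be a monomial in the $E_i$, $i\ne j$, with
non-negative exponents of $E_{j-1}$ and $E_{j+1}$. Then, for either of the
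two geometric expansions of $(E_{j+1}-E_{j-1})^{-1}$,
$$\CT\big(x^{-\bc}GXA_j\,(E_{j+1}-E_{j-1})^{-1}\big)=0.$$
\end{lemma}

{\bf Proof}. Take the cluster $z_j,z_{j+1}$, and put $x=x_j$. The series
$x^{-\bc}GX$ is symmetric. Since $\psi$ is odd,
$$E_{j+1}-E_{j-1}=\psi(z_j)+\psi(z_{j+1})=(1+x)(x_{j+1}U-x_{j-1}U'),$$
where $U,U'$ are power series over $\Q[x^{\pm1}]$ with constant term $1$.
Thus, each expansion of the inverse is $(1+x)^{-1}$ times an iterated
Laurent series over $\Q[x^{\pm1}]$. It is invariant under the transposition
of $z_j$ and $z_{j+1}$, which acts by $x\mapsto1/x$,
$x_{j\pm1}\mapsto xx_{j\pm1}$. By (\ref{eforce}), the series $A_j$ expands
in positive powers of $1/K(x)=(1-x^2)/x$, so its coefficients are Laurent
polynomials divisible by $1+x$. It changes sign under the transposition.
Therefore the constant term of the whole product with respect to the outer
variables has Laurent polynomial coefficients and changes sign under
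$x\mapsto1/x$. Its constant term in $x$ is zero. \proofend

A monomial $(E/u)^{\bn}$ is called {\it negligible} if
\begin{itemize}
\item for the quadric, its order is at least $\nu c+1$;
\item for the plane, either its order is at least $\nu k+3$, or
$\sum_{j\le k}(c_j-n_j)\ge\nu k+3-\nu$.
\end{itemize}
A direct check for $\nu=2,3$ shows that a monomial is negligible whenever
\begin{equation}\label{eneg}
n_l+\dots+n_k\le-\nu\quad(l\ge0)\qquad\text{or}\qquad
n_{l+1}+\dots+n_m\le-\nu\quad(l\ge-1).
\end{equation}

Suppose that $l\ge0$. Put $a=E_l$ and $b=E_m$, and let
$T=T_0P_1\cdots P_{l-1}$, with $T=1$ if $l=0$. Define
$$S=\frac12A_k\quad(\nu=2),\qquad
S=\frac13\sum_{j\in\Z}(E_{k-1}-a)^{j-1}(E_k-b)^{-j-1}\quad(\nu=3),$$
where the negative powers are expanded in non-negative powers of $a$ and
$b$.

\begin{lemma}\label{lred}
Up to contributions of negligible monomials, with coefficients independent
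of the state, $B_k(R,G)$ is zero if $l<0$, and is equal to
\begin{equation}\label{ered}
\sum_{n,n'\ge0}\big\langle T\,(a/u)^n(b/u)^{n'}u^{\nu-1}S\big\rangle
\end{equation}
if $l\ge0$.
\end{lemma}

{\bf Proof}. Write $\simeq$ for equality up to such contributions. For $k=0$
every monomial is negligible, so let $k\ge1$. The sum $S$ is homogeneous of
degree $1-\nu$ and contains only non-negative powers of $a,b$. By
(\ref{eneg}), the terms of the form (\ref{ered}) with $n<0$ or $n'<0$ are
negligible. For $l\ge0$ it is therefore enough to show that
$B_k\simeq\langle TD_lD_mu^{\nu-1}S\rangle$. Note that
\begin{equation}\label{eDMD}
D_{k-1}M_kD_{k+1}=\frac u2A_kD_{k-1}D_{k+1}.
\end{equation}
If $\nu=2$, the claim follows from (\ref{eDMD}) and
$P_{k-1}=D_{k-1}-M_{k-1}$, since $M_{k-1}M_k$ produces only negligible
monomials.

Let $\nu=3$. We have
$$D_{k-1}D_{k+1}=\sum_{q\in\Z}u^{-q}E_{k+1}^{q+1}\sum_{n\in\Z}E_{k-1}^nE_{k+1}^{-n-1},$$
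and the inner sum is the difference of the two expansions in Lemma
\ref{lpair}. So the terms with $q\ge-1$ in (\ref{eDMD}) contribute zero,
whatever the factors with smaller indices are. The terms with $q\le-2$ are
negligible by (\ref{eneg}). This settles the case $k=1$, because for the
plane the remaining product $M_0M_1$ gives negligible monomials. For
$k\ge2$, the product $M_{k-2}M_{k-1}M_k$ gives negligible monomials, and we
obtain
$$B_k\simeq-\langle TD_lM_{k-1}M_kD_m\rangle=-g_0,$$
where
$$g_j=\big\langle TD_lD_m\,u^2(E_{k-1}-u)^{j-1}(E_k-u)^{-j-1}\big\rangle,\qquad j\in\Z.$$
Here the negative powers are expanded in $u$. Each monomial occurs for only
finitely many $j$, so these brackets can be summed over $j$. Owing to the
factor $D_lD_m$, each occurrence of $u$ in the two differences may be
replaced by $a$ or by $b$.

Replacing both by $b$, we get
$$g_0+\sum_{j\ge0}g_j=\big\langle TD_lD_m\,u^2(E_{k-1}-b)^{-1}A_k\big\rangle\simeq0.$$
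Indeed, the part $P_m$ of $D_m$ contributes zero by Lemma \ref{lpair}, and
the part $M_m$ is negligible by (\ref{eneg}). Replacing both by $a$, we get
in the same way
$$g_0+\sum_{j\le0}g_j=\big\langle TD_lD_m\,u^2(E_k-a)^{-1}A_{k-1}\big\rangle\simeq0.$$
The sum of these relations is $3g_0+\sum_{j\in\Z}g_j\simeq0$. Finally,
replacing the first $u$ by $a$ and the second one by $b$, we find
$\sum_jg_j=3\langle TD_lD_mu^2S\rangle$. \proofend

\subsection{A residue formula}

From now on, $l\ge0$ and the cluster is $z_{l+1},\dots,z_m$. Denote by
$\CT'$ the constant term with respect to the outer variables. For $\nu=2$,
put $x=x_k$. For $\nu=3$, put $x=x_{k-1}$ and $x'=x_k$. Near the curve
$x=x'$ we use the coordinates $\lambda=x'/x$ and $\tau=\sqrt{xx'}$, with
$\tau=x$ on this curve. Let $\omega$ be a primitive cube root of unity.
Fractions are expanded in $u$ and the outer variables, and residues are
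taken coefficient by coefficient.

\begin{lemma}\label{lres}
Let $\Phi$ be a symmetric series. Then $\CT(\Phi S)$ equals
$$-\frac14\Res_{x=-1}\CT'\Big(\frac{\Phi}{f_k}-\frac{\Phi}{f_{k+1}}\Big)\frac{dx}{x}
\qquad\text{if }\nu=2,$$
$$\frac13\Res_{\tau=\omega}\Res_{\lambda=1}
\CT'\Big(\frac{\Phi}{f_{k-1}(f_{k-1}+f_{k+1})}\Big)\frac{d\lambda}{\lambda}\frac{d\tau}{\tau}
\qquad\text{if }\nu=3.$$
\end{lemma}

{\bf Proof}. Let $\nu=2$. The coefficients of $\CT'(\Phi S)\,dx/x$ are
rational forms with poles only at $0,\infty,-1$, since $-1$ is the only zero
of $K$ in $\C^*$. These forms are invariant under $x\mapsto1/x$. Hence their
residues at $0$ and $\infty$ are equal, and the residue theorem gives the
claim.

Let $\nu=3$. Write $f_\pm=f_{k\pm1}$ and $\psi_\pm=\psi(z_{k\pm1})$, and put
$$F=-\CT'\frac{\Phi}{f_-(f_-+f_+)}\ .$$
We have
\begin{equation}\label{eexp}
\frac1{f_-(f_-+f_+)}=\sum_{i,j\ge1}
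\frac{(-\psi_-)^{i-1}(-\psi_--\psi_+)^{j-1}}{\alpha^i\beta^j}\ ,
\end{equation}
where
$$\alpha=K(x)+K(xx'),\qquad
\beta=K(x)-K(x')=\frac{(x-x')(1+xx')}{(1-x^2)(1-x'^2)}\ .$$
So each coefficient of $F$ is a rational function, which near $x=x'=0$ is a
power series divided by a power of $xx'(x-x')$.

Since $E_{k-1}-a=f_-$ and $E_k-b=-f_+$, the terms with $j\ge0$ in
$3\CT'(\Phi S)$ add up to the expansion of $F$ for $|x|\ll|x'|\ll1$. Those
with $j<0$ add up to the expansion of $-F$ for $|x'|\ll|x|\ll1$. Each
coefficient of the homogeneous part of degree zero of $F$ at the origin is a
rational function of $\lambda$ with poles only at $0,1,\infty$. The
difference of its constant terms at $\infty$ and at $0$ is a residue at $1$.
Thus $3\CT(\Phi S)$ is the constant term at $\tau=0$ of
$$\chi(\tau)=\Res_{\lambda=1}F\,\frac{d\lambda}{\lambda}\ .$$

The transposition of $z_{k-1}$ and $z_{k+1}$ fixes $\lambda$, inverts
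$\tau$, and exchanges $f_-$ and $f_+$. The sum of $F$ and its transform is
$-\CT'(\Phi/(f_-f_+))$, which has no pole along $\lambda=1$. Hence
$\chi(1/\tau)=-\chi(\tau)$. On the curve $\lambda=1$,
$$\alpha=\frac{\tau(1+\tau+\tau^2)}{1-\tau^4}\ ,$$
so the poles of $\chi$ in $\C^*$ lie among $\pm\sqrt{-1}$, $\pm1$, and
$\omega^{\pm1}$.

Near $\tau=\pm\sqrt{-1}$, the functions $1/\alpha$ and $\beta/(\lambda-1)$
are $1+\tau^2$ times units. The sum $\psi_-+\psi_+$ is divisible by
$1+\tau^2=1+z_{k-1}/z_{k+1}$, because $\psi$ is odd. So the general term of
(\ref{eexp}) contains $1+\tau^2$ to a power at least $i-1\ge0$, and $\chi$
is regular.

Near $\tau_0=\pm1$, substitute $\lambda=1+\sigma(\tau-\tau_0)$. At
$\sigma=0$, $\tau=\tau_0$, the functions $1/\alpha$ and $\sigma/\beta$ are
$\tau-\tau_0$ times units. The residue can be taken with respect to
$\sigma$, and again $\chi$ is regular.

The form $\chi\,d\tau/\tau$ is invariant under $\tau\mapsto1/\tau$, and its
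only poles are $0,\infty,\omega,\omega^{-1}$. Therefore its residues at $0$
and $\omega$ are opposite. \proofend

\subsection{Proof of Proposition \ref{pmain}}\label{sproof}

{\it Negligible monomials.} They clearly do not affect the claim for the
quadric or claim (i). A series $V\in\mm$ becomes divisible by $x_m^\nu$, so
only monomials with $c_m-n_m\ge\nu$ contribute to (ii). Under the hypothesis
of (iii), the two values of each $E_j/x_j$ are congruent modulo
$u^sx_m^{\nu-1}$. So only monomials with $c_m-n_m\ge\nu-1$ contribute to the
difference, and they do so with an extra factor $u^s$. In both cases the
negligible monomials vanish modulo the stated power of $u$. By Lemma
\ref{lred}, we may assume that $l\ge0$ and replace $B_k$ by (\ref{ered}).

Fix $n,n'$ and a monomial of $T$, and put $q=n+n'$ and
$t=\sum_{j<l}(c_j-n_j)\ge0$. The corresponding term of (\ref{ered}) is
$u^o\CT(\Phi S)$, where the series
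$$\Phi=x^{-\bc}G\,a^nb^{n'}\prod_{j<l}E_j^{n_j}$$
is symmetric, and
\begin{equation}\label{eorder}
o=\begin{cases}t+(\nu+1)c+\nu-1-q&\text{for the quadric},\\
t+\nu k+2+l-q&\text{for the plane}.\end{cases}
\end{equation}

\smallskip
{\it Evaluation of the residue.} The residues of Lemma \ref{lres} are taken
at the point where the cluster is a regular $\nu$-gon centered at the
origin. Put $\xi=z_m$, let $\xi_{l+1},\dots,\xi_m=\xi$ be the vertices of
this $\nu$-gon, and write $z_i=\xi_i\exp\eps_i$, with $\eps_m=0$. Assign
{\it weight} $1$ to $x_l$, $x_m$, and the $\eps_i$, and weight $0$ to
$u,x_0,\dots,x_{l-1}$. Then $\theta=z_0+\dots+z_l$ has weight $2$.

The value of $xK'(x)$ is $1/(2h)$ at $x=-1$ for $\nu=2$, and $1/3$ at
$x=\omega^{\pm1}$ for $\nu=3$. So (\ref{eforce}) gives
\begin{equation}\label{elin}
f_i=\frac{\eps_i-\overline\eps}{h}+\xi_i-\frac{\theta}{\xi_i}+
(\text{terms of weight}\ge2),
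\end{equation}
where $\overline\eps$ is the mean of the $\eps_i$. The residues of Lemma
\ref{lres} depend only on the terms of weight $1-\nu$ in the fractions.
Hence $\CT(\Phi S)=0$ if $\Phi$ has positive weight, that is, if all its
terms do. If $\Phi$ has weight at least $0$, and $\Phi_0$ is its part of
weight $0$, then we may replace the $f_i$ by their linear parts
(\ref{elin}), and Cauchy's formula gives
\begin{equation}\label{eeval}
\CT(\Phi S)=-h\,\CT'\Phi_0\quad\text{evaluated at}\quad
\eps_i-\overline\eps=h\Big(\frac\theta{\xi_i}-\xi_i\Big),
\end{equation}
the substitution being made before $\CT'$ is taken. To check the constant,
set $x_l=x_m=0$ in (\ref{elin}). For $\nu=2$, the linear part of both $f_k$
and $-f_{k+1}$ is then $\log(-x)/(2h)$. For $\nu=3$, that of
$f_{k-1}+f_{k+1}$ is $-\frac13\log\lambda$, and that of $f_{k-1}$ on the
curve $\lambda=1$ is $\log(\tau/\omega)$.

Since $\sum\xi_i=\sum\xi_i^{-1}=0$, the series $a$ and $b$ have weight at
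least $2$. Thus $\Phi$ has weight at least $2q-c_l-c_m$. For the quadric,
only $q\le c$ can contribute, and then $o\ge\nu c+1$ by (\ref{eorder}). For
the plane, $c_l+c_m=2l+\nu$. So only $q\le l+1$ can contribute, and
$o\ge\nu k+1$. This proves the claim for the quadric and claim (i).

\smallskip
{\it Leading terms.} In (ii) and (iii) only $t=0$ will matter. For $t=0$,
taking the constant term in $x_0,\dots,x_{l-1}$ amounts to setting these
variables to zero in $a$, $b$, $G$, and $S$. Then $\theta=z_l$, and the
leading part of $x^{-\bc}\prod_{j<l}E_j^{n_j}$ is
$(-1)^{\nu-1}\theta^{-l}\xi^{-\nu}$.

Under the substitution (\ref{eeval}), the sums $\sum z_i$ and
$\theta\sum z_i^{-1}$ over the cluster have the leading parts
$h(\nu\theta-\sum\xi_i^2)$ and $h(\nu\theta-\theta^2\sum\xi_i^{-2})$. From
(\ref{eE}) we find the parts of weight $2$ of $a$ and $b$:
\begin{equation}\label{eab}
a=\rho\theta,\qquad b=\begin{cases}\rho\theta+2h(R_2(u,0)-1)\xi^2,&\nu=2,\\
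\rho\theta,&\nu=3.\end{cases}
\end{equation}
For $\nu=2$ and $l=0$, the series $a$ has an additional term divisible by
$\theta^2$. It plays no role, since we then extract the coefficient of
$\theta^0$. Also, $p_\nu=\nu\xi^\nu$ up to terms of higher weight. By
(\ref{eeval}), a term $(\rho\theta)^l\cdot\nu\xi^\nu$ in the leading part of
$Ga^nb^{n'}$ contributes exactly $\gamma_k$ to $\CT(\Phi S)$.

In (ii), the series $V$ has weight at least $\nu$. So only $q\le l$ can
contribute, and $o\ge\nu k+2$, with equality for $t=0$, $q=l$. Each of the
$l+1$ pairs $(n,n')$ with $q=l$ contributes $\gamma_kv$ modulo $u$. This
proves (ii).

In (iii), the difference of the two values of $\CT(\Phi S)$ is divisible by
$u^s$. By (\ref{eorder}), only $t=0$, $q=l+1$ matters. The variations of
$a$, of the $E_j$ with $j<l$, and of the $f_i$ raise the weight by at least
$\nu-1$. They contribute nothing, since $2q+\nu-1>2l+\nu$. Modulo $u^{s+1}$
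and terms of higher weight, the variation of $b$ is
$u^shr\cdot\nu\xi^\nu$. By (\ref{eab}), the multiple of $\theta^l\xi^\nu$ in
the variation of $a^nb^{n'}$ is $n'u^shr(\rho\theta)^l\cdot\nu\xi^\nu$.
Summing over $n'=0,\dots,l+1$, we obtain (iii). \proofend

\section{Applications}\label{appl}

\subsection{The plane}

\begin{theorem}\label{tplane}
Let $(c,e)=(0,1)$. There is a series $\widehat Z_d\in1+u\Lambda[d][[u]]$,
whose logarithm has degree at most $2$ in $d$, such that for all $d\ge1$
$$\widehat Z_d-Z_d\equiv\kappa_d\,u^{\nu(d-1)+1}\mod u^{\nu(d-1)+2},$$
where $\kappa_d=0$ for $d<\nu$, and
$$\kappa_d=(-1)^{\nu+1}\nu h^2\rho^{d-\nu}\binom{\binom{d-\nu+2}{2}+1}{2}
\qquad\text{for }d\ge\nu.$$
In particular, $W^{d,\delta}=W_\delta(d)$ for $\delta\le3d-3$, and
$N^{d,\delta}(y)=N_\delta(d;y)$ for $\delta\le2d-2$. The first equality
fails for $\delta=3d-2$, $d\ge3$, and the second one fails for
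$\delta=2d-1$, $d\ge2$.
\end{theorem}

\begin{remark}
{\rm (1)} That the logarithm of the generating series of the refined node
polynomials is quadratic in $d$ is known; see \cite{GK}, which builds on
\cite{Liu}.

{\rm (2)} For $\delta=\nu(d-1)+1$ and $d\ge\nu$, the number of point
constraints is $\binom{d-\nu+2}{2}+1$. So the binomial coefficient in
$\kappa_d$ counts the curves through these points which consist of a
$\nu$-fold line and a curve of degree $d-\nu$. Polynomiality thus ends at
the first appearance of a double line in the refined count, and of a triple
line in the Welschinger count.
\end{remark}

{\bf Proof of Theorem \ref{tplane}}. We compare the formulas (\ref{edec})
for $d$ and $d+1$ modulo $u^{\nu(d-1)+2}$. By (\ref{eY}), the difference
$Y_{d+1}-\mu(d)Y_d$ vanishes to this order. By Proposition \ref{pmain}(i),
so does the term of $Z_{d+1}$ with $k=d$.

Let $k<d$, and put $i=d-k-1$ and $l=k+1-\nu$. By (\ref{emu}) and Proposition
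\ref{pmain}(i), we may replace $\mu(d)$ by $\mu_i$ in front of
$B_k(R^{(i)},G^{(i)})$. Recall that
$\wt G^{(i)}=\mu_i(G^{(i)}+u^{\nu i-1}V_i)$. Parts (ii) and (iii) of
Proposition \ref{pmain} now give
$$B_k(\wt R^{(i)},\wt G^{(i)})-\mu(d)B_k(R^{(i)},G^{(i)})\equiv
\gamma_k\left(\binom{l+2}2hr_i+(l+1)v_i\right)u^{\nu(d-1)+1}.$$
If $d<\nu$, all the $\gamma_k$ vanish. Otherwise put $L=d-\nu$. By
(\ref{erv}), the sum of the above coefficients over $k$ is
$(-1)^\nu\nu h^2\rho^LC_L$, where
$$C_L=\sum_{l=0}^L\left(\binom{l+2}2+(l+1)\sum_{j=l+2}^{L+1}j\right)
=\binom{\binom{L+2}2+1}2.$$
The last equality holds because both sides equal $1$ for $L=0$, and both
increase by $\binom{L+2}2+(L+1)\binom{L+1}2$ when $L-1$ is replaced by $L$.
Thus, for all $d\ge1$,
\begin{equation}\label{efinal}
Z_{d+1}-\mu(d)Z_d\equiv\kappa_d\,u^{\nu(d-1)+1}\mod u^{\nu(d-1)+2}.
\end{equation}

It follows that the limit
$$\widehat Z_d=\lim_{n\to\infty}\frac{Z_n}{\mu(d)\mu(d+1)\cdots\mu(n-1)}$$
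exists, and that $\widehat Z_{d+1}\equiv Z_{d+1}$ modulo $u^{\nu d+1}$.
Since $\widehat Z_{d+1}=\mu(d)\widehat Z_d$, the congruence of the theorem
follows from (\ref{efinal}). Since $\log\mu(d)$ is affine in $d$, the series
$\log\widehat Z_d$ has degree at most $2$ in $d$. The coefficients of
$\widehat Z_d$ are polynomials which agree with those of $Z_d$ for large
$d$, so they are the node polynomials. \proofend

\begin{example}
For $y=1$, Theorem \ref{tplane} gives $N_3(2;1)=-32$ and $N_5(3;1)=-1728$,
in agreement with the classical node polynomials \cite{Va}. In the
Welschinger case,
$$Z_2=1+3u,\qquad Z_3=1+8u+21u^2+15u^3,$$
while two steps {\rm(\ref{estep})} give
$$\mu(2)\equiv1+5u+6u^2-3u^3+9u^4\mod u^5.$$
This equals $Z_3/Z_2$ modulo $u^5$, as {\rm(\ref{efinal})} requires.
\end{example}

\subsection{Hirzebruch surfaces}

\begin{theorem}\label{truled}
For each $\delta\ge0$ there is a polynomial
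$N_\delta(c,e,d)\in\Lambda[c,e,d]$ such that
$N^\delta(c,e,d)=N_\delta(c,e,d)$ in each of the following cases:
\begin{enumerate}
\item[(1)] $e\ge0$ and $\delta\le\min(\nu d,c)$;
\item[(2)] $e=0$ and $\delta\le\nu\min(c,d)$.
\end{enumerate}
Here $\nu=2$ for the refined Severi degrees, and $\nu=3$ for the tropical
Welschinger invariants.
\end{theorem}

{\bf Proof}. By (\ref{eY}), the limit
$$\widehat Y_d=\lim_{n\to\infty}\frac{Y_n}{\mu(d)\cdots\mu(n-1)}$$
exists, and $\widehat Y_d\equiv Y_d$ modulo $u^{\nu d+1}$. By section
\ref{contr}, the coefficients of $\log\widehat Y_d$, and hence those of
$\widehat Y_d$, are polynomials in $c,e,d$. Let $N_\delta$ be the
coefficient of $u^\delta$ in $\widehat Y_d$.

A monomial with a negative exponent has order at least $c+1$. So
$Z_d\equiv Y_d$ modulo $u^{c+1}$, which proves (1).

In (2) we may assume that $c,d\ge1$. If $d\ge2$, then formula (\ref{edec})
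and Proposition \ref{pmain} give $Z_d\equiv Y_d$ modulo $u^{\nu c+1}$. If
$d=1$, then Lemma \ref{lends} gives $Z_1\equiv Y_1$ modulo $u^{2c+2}$, which
suffices since $\delta\le\nu\le2c+1$. \proofend

\end{document}
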